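# Deformations of singular Cayley submanifolds without a decay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Englebert gave finite-dimensional models for moduli spaces of Cayley submanifolds that approach their tangent cones at a power rate, with the cones fixed or varying in a smooth family. We remove both restrictions. We then show that all global obstructions can be removed by *torsion-free* perturbations of the Spin(7)-structure on a neighbourhood of the submanifold. Finally, we characterise the cones for which a power rate is automatic. It is not automatic for a certain complex quadric cone, and this gives compact Cayley submanifolds, in torsion-free Spin(7)-manifolds, to which the earlier theory does not apply.

## 1. Introduction

### 1.1 Setting

A Spin(7)-manifold $(X,\Phi)$ is a connected 8-manifold with a smooth 4-form pointwise modelled on the Cayley form $\Phi_{\rm std}$ of $\mathbb R^8$. It is *torsion-free* if $d\Phi=0$.

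A Cayley cone $C\subset\mathbb R^8$ is *regular* if its link $L\subset S^7$ is a compact embedded submanifold. Let $\nu$ be the normal bundle of $L$ in $S^7$. For a section $v$ of $\nu$ over $[t_0,\infty)\times L$, put
$$q(p,v)=\frac{p+v}{\sqrt{1+|v|^2}},\qquad \Gamma(v)=\{e^{-t}q(p,v(t,p))\}.$$

**Definition.** A compact set $Y\subset X$ is a *Cayley submanifold with strongly isolated singularities* $x=(x_1,\dots,x_k)$, $k\ge0$, if:

* $\hat Y=Y\setminus\{x_i\}$ is an embedded Cayley submanifold;
* in a chart centred at $x_i$ with $\Phi(0)=\Phi_{\rm std}$, we have $\hat Y=\Gamma(v_i)$ over a regular Cayley cone $C_i$, where $v_i\to0$ with all derivatives as $t\to\infty$.

It is *conically singular* (CS) at $x_i$ with rate $\mu>1$ if $v_i$ and its derivatives are $O(e^{-(\mu-1)t})$.

The term "strongly isolated" is taken from [CLW]. By Simon's theorem [Si], in the torsion-free case it means just that some tangent cone at each $x_i$ is regular and has multiplicity one.

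Let $Dv=\sum e_j\times\nabla^\perp_{e_j}v$ be McLean's operator on normal fields [Mc]. It is a twisted Dirac operator with values in a rank-four bundle $E$. On a cone, identifying $E$ with $\nu$ by $\partial_r\times$, we have
$$D=\partial_r-(A+1)/r,\tag{1.1}$$
where $A$ is self-adjoint and elliptic on $L$ [Mo, Prop. 4.1]. A rate $\mu$ is *exceptional* if $\mu-1$ is an eigenvalue of $A$.

Write $D_\mu$ for $D$ on the weighted Hölder space of $O(r^\mu)$ normal fields on $\hat Y$. The coefficients of $D$ converge to those of (1.1). Hence $D_\mu$ is Fredholm for non-exceptional $\mu$, and its index drops by the multiplicity of the eigenvalue as $\mu$ increases through an exceptional rate [LM, MP]. Write $D_+$ for $D_\mu$ with $\mu>1$ close to $1$.

Let $\Phi_b$, $b\in B$, be a smooth finite-dimensional family of Spin(7)-structures with $\Phi_0=\Phi$; $B$ may be a point. Let $\mathcal M$ be the set of pairs $(b,Y')$, where $Y'$ is $\Phi_b$-Cayley with $k$ marked strongly isolated singularities $y$.

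For $\lambda=(b,y)$ near $(0,x)$, cutting off affine maps gives diffeomorphisms $\Psi_\lambda$ with
$$\Psi_{(0,x)}=\mathrm{id},\qquad \Psi_\lambda(x_i)=y_i,\qquad (\Psi_\lambda^*\Phi_b)(x_i)=\Phi(x_i).$$
We take $\Psi_\lambda$ to be a smooth function of the points $y_i$ and the values $\Phi_b(y_i)$ alone. We give $\mathcal M$ the scale-invariant smooth topology. Thus $(b,Y')$ is near $(0,Y)$ if $\lambda$ is near $(0,x)$ and $\Psi_\lambda^{-1}(Y')$ is smoothly close to $Y$, uniformly on the cylinders $[t_0,\infty)\times L_i$. Tangent cones are compared by means of $\Psi_\lambda$.

### 1.2 Previous results

* Moore [Mo, Thm 3.8] fixes the singular point, the cone and a non-exceptional rate $\mu\in(1,2)$. She shows that the CS deformations are locally the zeros of a smooth map $\ker D_\mu\to\operatorname{coker}D_\mu$.
* Englebert [E, Thm 4.32] allows torsion, families of structures, moving singular points, and cones moving in a smooth family. This is the strongest Cayley result I know. For associatives, Bera [B] treats singular spaces of cones one stratum at a time. All these results assume a rate $\mu>1$.
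* Ohst [O] proves generic transversality for closed Cayley submanifolds using structures with torsion. His torsion-free version requires nonempty boundary.
* For minimal cones, Adams and Simon [AS] give a sufficient condition for logarithmic convergence to occur, and Choi and Hung [CH] give a weaker necessary one. Joyce [J, §6.3] observed that the CS condition might therefore be too strong in calibrated geometry. Chen and Lien [CL] recently obtained logarithmic special Lagrangian singularities from obstructed Harvey–Lawson cones.

### 1.3 New results

Fix an integer $\ell\ge3$. In §3 we attach to each regular Cayley cone $C$ a $C^\ell$ function $f$ and a metric on a small closed ball in $K(C)=\ker A$. The critical points of $f$ parametrise the Cayley cones near $C$. Let $\mathcal S(C)$ be the compact set of points whose downward gradient trajectory stays in the ball. Every such trajectory converges. Put
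$$K=\bigoplus_i K(C_i),\qquad \mathcal S=\prod_i\mathcal S(C_i).$$

**Theorem A.** *Let $Y$ be any Cayley submanifold with strongly isolated singularities. There are a point $z_0\in\mathcal S$, a neighbourhood $\mathcal U$ of $(0,x,z_0,0)$ in $B\times X^k\times K\times\ker D_+$, and a $C^\ell$ map $\kappa:\mathcal U\to\operatorname{coker}D_+$ such that a neighbourhood of $(0,Y)$ in $\mathcal M$ is homeomorphic to*
$$\{(b,y,z,w)\in\mathcal U:\ \kappa(b,y,z,w)=0,\ z\in\mathcal S\}.$$
*The corresponding submanifold has singular points $y_i$. Its tangent cone at $y_i$ is given by the limit of the trajectory $z_i(t)$, and it is CS there exactly when $z_i(t)$ converges exponentially. It is CS with the original cones exactly when $z=0$.*

The slice $b=0$, $y=x$, $z=0$ is Moore's moduli space for $\mu$ near $1$. If all infinitesimal deformations of the cones are integrable, then $f=0$, the condition $z\in\mathcal S$ is vacuous, and we recover Englebert's description for such $\mu$.

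**Theorem B.** *Suppose $d\Phi=0$. Let $U\supset Y$ be open and relatively compact, with $\overline U\ne X$, and fix a non-exceptional $\mu\in(1,2)$. There is a smooth finite-dimensional family of torsion-free Spin(7)-structures $\Phi_b$ on $U$, with $\Phi_0=\Phi$ and $\Phi_b-\Phi$ exact, such that the following hold near $(0,Y)$.*

1. *The set $\kappa^{-1}(0)$ is a $C^\ell$ manifold, on which $(y,z)$ is a submersion to $X^k\times K$. Hence $\mathcal M$ is homeomorphic to a neighbourhood of $(0,z_0)$ in*
$$\mathbb R^{n}\times\mathcal S,\qquad n=\dim B+8k+\operatorname{ind}D_+.$$
2. *Suppose $Y$ is CS with rate $\mu$. For almost every $b$, its $\Phi_b$-Cayley deformations with the same points, cones and rate form a smooth, possibly empty, manifold of dimension $\operatorname{ind}D_\mu$.*

Thus the singularities of this family moduli space are governed by the tangent cones alone.

Let $f_0$ be the real-analytic Lyapunov–Schmidt reduction of the Chern–Simons functional of $L$, defined in §2.

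**Theorem C.** *Let $C$ be a regular Cayley cone.*

1. *If $f_0\le0$ near $0$, then every strongly isolated Cayley singularity with tangent cone $C$, in any Spin(7)-manifold, is CS.*
2. *Otherwise there is a Cayley submanifold $\Gamma(v)$ of the punctured unit ball in flat $\mathbb R^8$, and there are $c,c',\beta>0$, such that*
$$c(1+t)^{-1}\le\|v(t)\|_{C^0}\le c'(1+t)^{-\beta},\qquad t=-\log r.$$
3. *Case 2 occurs for the complex quadric cone $C_s=\{2z_1z_2=sz_3^2,\ z_4=0\}\subset\mathbb C^4$, for some $s\in(0,1)$.*

**Corollary D.** *On $T^8$ minus a small closed ball there are torsion-free Spin(7)-structures, arbitrarily close to a flat one, that contain a compact Cayley submanifold with exactly one singular point. Its tangent cone there is a multiplicity-one complex quadric cone with smooth link, but it is not CS with any rate.*

Two limitations should be noted. The map $\kappa$ is $C^\ell$ for any prescribed finite $\ell$, and is not claimed to be $C^\infty$. The structures in Theorem B are defined on $U$, not on a closed manifold.

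**Remark.** Some perturbation is needed for smoothness, even for smooth complex surfaces. Take a line in the Fermat quintic threefold and multiply both by an elliptic curve. By Wirtinger's inequality, the Cayley deformations of this surface are complex. For degree reasons they are again products of a line with the elliptic curve. The space of lines is a union of 50 curves, which meet in pairs at 375 points [AK], so it is not a manifold. This conflicts with the smoothness statement [Mo, Thm 2.9]. We use neither that statement nor its CS version [Mo, Thm 3.14].

**Sources of the methods.** The shape of Theorem A follows the work of Morgan, Mrowka and Ruberman on instantons [MMR]. Section 3 adapts centre manifold arguments [Mi, VG] and Simon's use of the Łojasiewicz inequality [Si]. Section 5 is a Lax–Malgrange duality argument. The existence of converging trajectories in §6 is known for analytic gradients [NS]. The relation between Laplace eigenvalues of plane curves and rates of their cones is due to Lotay in the coassociative setting [L].

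## 2. The Cayley equation as a gradient flow

Every 3-plane lies in a unique Cayley plane, which depends analytically on the 3-plane and on the Cayley form. If $n,e_1,e_2,e_3$ is an oriented orthonormal basis of a Cayley plane, then [HL]
$$\Phi(\,\cdot\,,e_1,e_2,e_3)=\langle n,\cdot\,\rangle.\tag{2.1}$$

Work in a chart at one singular point, with the structures $\Psi_\lambda^*\Phi_b$. They all equal $\Phi_{\rm std}$ at the origin. Put $L_v=\{q(p,v(p))\}$.

The tangent space of $\Gamma(v)$ is spanned by $TL_{v(t)}$ and $-q+\partial_tq$. When $v$, $\nabla^Lv$ and $e^{-t}$ are small, exactly one value of $\partial_tv$ puts this vector in the Cayley plane through $TL_{v(t)}$. So $\Gamma(v)$ is Cayley if and only if
$$\partial_tv+Av=Q(v)+e^{-t}R(\lambda,e^{-t},v).\tag{2.2}$$
Here $Q$ and $R$ depend on $v$ pointwise through $(v,\nabla^Lv)$. The function $R$ is smooth, and $Q$ is analytic in $(v,\nabla^L v)$ and at least quadratic. The linear part comes from (1.1) applied to $rv$.

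Fix $\alpha\in(0,1)$. By elliptic regularity, $C^{1,\alpha}$-small solutions of (2.2) are smooth, and convergence or decay of such solutions in $C^{1,\alpha}$ implies the same for all derivatives. We use this without further comment.

In flat space (2.2) reads $\partial_tv=\mathcal X(v):=-Av+Q(v)$. Write $\Phi_{\rm std}=r^3dr\wedge\varphi+r^4{*\varphi}$, so that $d\varphi=4{*\varphi}$ on $S^7$. Define the Chern–Simons functional
$$\mathcal E(v)=\tfrac14\Big(\int_{L_v}\varphi-\int_L\varphi\Big).$$

Let $\mathsf v$ and $\mathsf w$ be the components normal to $L_v$ of the variations of $q$ induced by $\mathcal X(v)$ and by a section $w$. Apply (2.1) to a frame of $L_v$, with $n=(\partial_r-\mathsf v)/\sqrt{1+|\mathsf v|^2}$. This gives
$${*\varphi}(\mathsf w,e_1,e_2,e_3)=-\langle\mathsf v,\mathsf w\rangle\,\varphi(e_1,e_2,e_3).$$
Therefore
$$d\mathcal E_v(w)=-\int_{L_v}\langle\mathsf v,\mathsf w\rangle\varphi=-\int_L\langle M(v)\mathcal X(v),w\rangle,\tag{2.3}$$
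where $M(v)$ is a symmetric endomorphism of $\nu$, analytic in $(v,\nabla^Lv)$, with $M(0)=1$. So $\mathcal X$ is the downward gradient of $\mathcal E$ for the metric $g_v=\int_L\langle M(v)\cdot,\cdot\rangle$.

In the rest of this section and in §3, $K=\ker A$ refers to one cone. Let $P$ be the $L^2$ projection onto $K$. The map $G=-M\mathcal X:C^{1,\alpha}\to C^{0,\alpha}$ is analytic near $0$, with $dG_0=A$. Hence
$$v\mapsto(Pv,(1-P)G(v))\tag{2.4}$$
is a local analytic diffeomorphism. Let $\sigma(z)$ be the preimage of $(z,0)$, and set $f_0=\mathcal E\circ\sigma$. Then $f_0$ is analytic and $\nabla f_0=G\circ\sigma$.

## 3. Analysis on an end

### 3.1 A modified equation

For a section over $\mathbb R\times L$ or $[0,\infty)\times L$, let $|v|_{j,t}$ be its $C^{j,\alpha}$ norm on the part of its domain in $[t-1,t+1]\times L$. For a weight $\omega(t)$, let $\mathcal C^j(\omega)$ be the Banach space with norm $\sup_t|v|_{j,t}/\omega(t)$.

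Fix $\gamma\in(0,1)$ smaller than the absolute value of every nonzero eigenvalue of $A$. Put
$$\delta=\gamma/(\ell+2),\qquad m(t)=\min(1,e^{-\gamma t}).$$

On $K^\perp$-valued sections over $\mathbb R\times L$, eigenfunction expansion and Schauder estimates give an inverse $\mathcal G$ of $\partial_t+A$ with
$$|\mathcal Gu|_{1,t}\le c\sup_s e^{-\gamma|t-s|}|u|_{0,s}.$$
No nonzero $K^\perp$-valued homogeneous solution on $\mathbb R\times L$ is $O(e^{\gamma|t|})$. On the half-cylinder we obtain a right inverse by first extending $u$ evenly in $t$.

Define right inverses of $\partial_t+A$ by
$$Su=\mathcal G(1-P)u+\int_0^tPu,\qquad S'u=\mathcal G(1-P)u-\int_t^\infty Pu.$$
For $1\le j\le\ell+1$, the operator $S$ is bounded $\mathcal C^0(\omega)\to\mathcal C^1(\omega)$ for $\omega=e^{j\delta|t|}$. The operator $S'$ is bounded for $\omega=me^{j\delta|t|}$ and for $\omega=e^{-\gamma t}$.

Let $\varepsilon>0$ be small. Call $v$ *tame* if
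$$|(1-P)v|_{1,t}\le\varepsilon\quad\text{and}\quad|\partial_tPv|_{0,t}\le\varepsilon\qquad\text{for all }t.$$
Tame sections form a closed convex subset of $\mathcal C^1(e^{\delta|t|})$.

Choose a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$\hat v=\chi(|Pv|/\varepsilon)Pv+(1-P)v.$$
Translate $t$ by a large $t_0$ with $e^{-t_0}\le\varepsilon^2$, and set
$$N(v)=Q(\hat v),\qquad N_\lambda(v)=N(v)+e^{-t_0-t}R(\lambda,e^{-t_0-t},\hat v).$$
The equation $(\partial_t+A)v=N_\lambda(v)$ agrees with (2.2) wherever $|Pv|\le\varepsilon$.

For tame $v$, the pair $(\hat v,\nabla^L\hat v)$ is $O(\varepsilon)$ in $C^{0,\alpha}$. The derivative of the cutoff map at $Pv(t)$ is bounded in $C^1$ as a function of $t$, uniformly in $\varepsilon$, because $|\partial_tPv|\le\varepsilon$. Hence
$$|N_\lambda(v)|_{0,t}\le c\varepsilon^2,\qquad |d_vN_\lambda(v)w|_{0,t}\le c\varepsilon|w|_{1,t},\tag{3.1}$$
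with $c$ independent of $\varepsilon$, and likewise for $N$.

All derivatives of $N_\lambda$ in $(\lambda,v)$ are bounded in these local norms, and $N_\lambda-N$ is $O(e^{-t_0-t})$ together with all its derivatives. The constants in these two statements may depend on $\varepsilon$. Fix $\varepsilon$ so small that $c\varepsilon\|S\|$, $c\varepsilon\|S'\|$ and $c\varepsilon/\delta$ are small, for all the weights above.

Say that a family $v(\tau)$ *has expansions with weight $\omega$* if the following holds locally uniformly in $\tau$. There are homogeneous polynomials $v_j(\Delta)$ of degree $j$ such that, with $\varrho=|\Delta|e^{\delta|t|}$,
$$|v_j|_{1,t}\le c\,\omega\varrho^j,\qquad\Big|v(\tau+\Delta)-v(\tau)-\sum_{j=1}^nv_j\Big|_{1,t}\le c\,\omega\varrho^{n+1}\quad(0\le n\le\ell).\tag{3.2}$$
By the converse of Taylor's theorem, such a family is $C^\ell$ in $\tau$ on bounded $t$-intervals.

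Let $H\subset\mathcal C^1(1)$ be the space of $K^\perp$-valued solutions of $(\partial_t+A)u=0$ on the half-cylinder.

**Lemma 1.** *For $\tau=(\lambda,h,u)$ with $h\in K$, $u\in H$ and $\|u\|<\varepsilon^2$, there is a unique tame $V=V(\tau)$ on the half-cylinder with*
$$V=h+u+SN_\lambda(V).$$
*For $h\in K$ there is a unique tame $Z_h$ on the full cylinder with $Z_h=h+SN(Z_h)$. Both families have expansions with weight $1$.*

*Proof.* By (3.1), the right-hand side maps tame sections to sections satisfying the tameness bounds with $O(\varepsilon^2)$ in place of $\varepsilon$. It is a contraction in $\mathcal C^1(e^{\delta|t|})$. This gives existence, uniqueness, and (3.2) for $n=0$.

Put $\Delta V=V(\tau+\Delta)-V(\tau)$. Taylor's formula on the convex set of tame sections gives
$$(1-S\,d_vN_\lambda)\Delta V=\Delta h+\Delta u+S\Big(\partial_\lambda N_\lambda\,\Delta\lambda+\sum_{i=2}^n\tfrac1{i!}d^iN_\lambda(\Delta\lambda,\Delta V)^i+O(\varrho^{n+1})\Big).$$
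Insert the expansion of order $n-1$ into the sum. The bracket becomes a sum of homogeneous polynomials of degrees $j\le n$, each $O(\varrho^j)$, plus an error $O(\varrho^{n+1})$. This is clear where $\varrho\le1$. Where $\varrho\ge1$, the bracket and each retained polynomial are separately $O(\varrho^{n+1})$.

The operator on the left is inverted by the same Neumann series on each $\mathcal C^1(e^{j\delta|t|})$, $1\le j\le\ell+1$. This proves (3.2) by induction on $n$. The proof for $Z_h$ is the same. ∎

### 3.2 The reduced flow

Every tame solution of $(\partial_t+A)Z=N(Z)$ on the full cylinder satisfies $Z=PZ(0)+SN(Z)$, so it is one of the $Z_h$. Put $\psi(h)=Z_h(0)$. By translation invariance,
$$Z_h(t)=\psi(z(t)),\qquad\text{where}\quad \dot z=\xi(z):=PN(\psi(z)),\quad z(0)=h.$$
The maps $\psi$ and $\xi$ are $C^\ell$. Since $N(0)=0$ and $dN(0)=0$, we have $\psi(z)=z+O(|z|^2)$ and $\xi(z)=O(|z|^2)$. By (3.1), $\xi$ has Lipschitz constant $O(\varepsilon)$, which is less than $\delta$.

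For $|z|<\varepsilon$ we have $\mathcal X(\psi(z))=d\psi_z\,\xi(z)$. Define
$$f=\mathcal E\circ\psi.$$
By (2.3), $\xi=-\operatorname{grad}f$ for the metric $\psi^*g$. Zeros of $\xi$ give Cayley cones. Conversely, a Cayley cone near $C$ is a constant tame solution, so it arises in this way.

**Lemma 2.** *There are $\varepsilon_1\in(0,\varepsilon/2)$ and $\theta\in(0,\frac12)$ such that*
$$|f|^{1-\theta}\le c|\xi|\quad\text{for }|z|\le\varepsilon_1.\tag{3.3}$$
*Moreover, $f\le0$ near $0$ if and only if $f_0\le0$ near $0$.*

*Proof.* In $C^{0,\alpha}$ we have $G(\psi(z))=-M\,d\psi\,\xi=-\xi+O(|z||\xi|)$. Since $\xi\in K$ and (2.4) is locally bi-Lipschitz, it follows that $\|\psi(z)-\sigma(z)\|_{C^{1,\alpha}}\le c|z||\xi|$. Hence
$$\nabla f_0=-\xi+O(|z||\xi|),\qquad |f-f_0|\le c|z||\xi|^2.$$
The Łojasiewicz inequality $|f_0|^{1-\theta}\le c|\nabla f_0|$ now gives (3.3).

A $C^2$ function $F\le0$ with $F(0)=0$ satisfies $|\nabla F|^2\le c|F|$ near $0$. If $F$ is one of $f,f_0$, this gives $|f-f_0|\le c|z||F|$. So the other function is also nonpositive near $0$. ∎

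Let $\mathcal S(C)$ be the set of points whose forward trajectory stays in the ball $|z|\le\varepsilon_1$. It is compact.

Along a trajectory in this ball with $f>0$, inequality (3.3) gives
$$-\tfrac{d}{dt}f^\theta\ge c|\dot z|,\qquad -\tfrac{d}{dt}f\ge cf^{2-2\theta}.$$
Put $\beta=\theta/(1-2\theta)$. If a trajectory stays in the ball on $[0,t_1]$ and $f(z(t_1))\ge0$, then
$$|z(t)-z(t_1)|\le cf(z(t))^\theta\le c'(1+t)^{-\beta}\qquad(0\le t\le t_1).\tag{3.4}$$

For a trajectory in $\mathcal S(C)$ we have $\int|\xi|^2\,dt<\infty$, so by (3.3) $f$ decreases to $0$. Thus (3.4) holds for all $t_1$. Consequently these trajectories converge, and they depend continuously on their initial point in $\mathcal S(C)$, *uniformly on $[0,\infty)$*.

### 3.3 The asymptotic phase

**Lemma 3.** *For $\tau$ as in Lemma 1 with $|h|<\varepsilon$, there is $\pi(\tau)\in K$, of class $C^\ell$ in $\tau$, such that*
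$$|V(\tau)-Z_{\pi(\tau)}|_{1,t}\le c\,(|h|+\|u\|+e^{-t_0})\,e^{-\gamma t}\qquad(t\ge0),\tag{3.5}$$
*with $c$ independent of $t_0$. For any tangent vector $\dot\tau$, we have $dV(\dot\tau)\in\mathcal C^1(e^{-\delta t})$ if and only if $d\pi(\dot\tau)=0$.*

*Proof.* Let $\chi_+$ be a smooth function equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Since $V$ satisfies the tameness bounds with $O(\varepsilon^2)$, the section $\bar V=h+\chi_+(V-h)$ is tame on the full cylinder. We solve $w=S'\Theta$, where
$$\Theta=N(\bar V+w)-(\partial_t+A)\bar V=N(\bar V+w)-\chi_+N_\lambda(V)-\chi_+'(V-h).$$

Work in the complete metric space of those $w\in\mathcal C^1(e^{-\gamma t})$ for which $\bar V+w$ is tame. The section $Z'=\bar V+S'\Theta$ satisfies $(\partial_t+A)Z'=N(\bar V+w)$ and is $O(e^{\gamma|t|})$. Hence
$$(1-P)Z'=\mathcal G(1-P)N(\bar V+w),\qquad \partial_tPZ'=PN(\bar V+w),$$
so $Z'$ is tame. By (3.1), $w\mapsto S'\Theta$ is therefore a contraction of this space.

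At $w=0$, the section $\Theta$ is $O(e^{-t_0-t})$ for $t\ge3$, and $O(|h|+\|u\|+e^{-t_0})$ for $t\le3$. For the fixed point $w$, the section $\bar V+w$ is a tame solution on the full cylinder. It equals $Z_\pi$ with $\pi=h+Pw(0)$, and (3.5) follows.

We claim that $w(\tau)$ has expansions with weight $m$. Regard $\Theta$ as a function of $(\lambda,h,V,w)$. Its derivatives are bounded, and $d_w\Theta=O(\varepsilon)$. For $t\ge3$ we have $\Theta=N(V+w)-N_\lambda(V)$, so every derivative in $(\lambda,h,V)$ alone is $O(|w|_{1,t}+e^{-t})$. Such derivatives are thus $O(m)$ for all $t$. This remains true along the segment joining two solutions.

Each $w$ lies in $\mathcal C^1(me^{\delta|t|})$, since tame sections grow at most linearly. The contraction estimate in that space gives $\Delta w=O(m\varrho)$. Every term in the Taylor expansion of $\Theta$, including the remainder, has either a coefficient $O(m)$ or a factor $\Delta w$. So the induction of Lemma 1 applies, with $S'$ and the weights $me^{j\delta|t|}$. This proves the claim.

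It follows that $\pi$ is $C^\ell$, and that $d(V-Z_\pi)=O(e^{-(\gamma-\delta)t})$ for $t\geq 0$. If $d\pi(\dot\tau)=0$, this gives the required decay of $dV(\dot\tau)$. If $d\pi(\dot\tau)\neq0$, then $P\,dZ_\pi(\dot\tau)$ is a nonzero solution of the linearisation of $\dot z=\xi(z)$. It is not $O(e^{-\delta t})$, because the Lipschitz constant of $\xi$ is less than $\delta$. ∎

## 4. Proof of Theorem A

Apply §3 on every end, with common constants, and combine the notation over the ends. Let $v_0$ describe $Y$, and put $\lambda_0=(0,x)$.

**Step 1: solutions on the ends.** A uniformly small solution $v$ of (2.2) on the translated half-cylinder is tame and has $\hat v=v$. Hence $v=V(\lambda,h,u)$, where
$$h=Pv(0),\qquad u=(1-P)v-\mathcal G(1-P)N_\lambda(v).$$
These data depend continuously on $(\lambda,v)$ in the uniform norm.

Taking $t_0$ large makes $v_0$, its data $\tau_0=(\lambda_0,h_0,u_0)$, and the right side of (3.5) as small as we wish compared with $\varepsilon_1$. Let $v=V(\tau)$ be a solution uniformly near $v_0$. By (3.5), the trajectory of $\pi(\tau)$ stays in the ball of radius $\varepsilon_1$, so $\pi(\tau)\in\mathcal S$. Put $z_0=\pi(\tau_0)$.

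Conversely, let $\tau$ be near $\tau_0$, with $\pi(\tau)\in\mathcal S$. By (3.5), $|PV|<\varepsilon$, so $V$ solves (2.2). By (3.4) and (3.5), $V(t)$ converges to $\psi(z(\infty))$, which defines a regular Cayley cone. So $\Gamma(V)$ has a strongly isolated singularity.

On $\pi^{-1}(\mathcal S)$ the map $\tau\mapsto V(\tau)$ is continuous in the uniform norm. On bounded intervals this follows from Lemma 1. For large $t$ it follows from (3.5) and the uniform continuity of trajectories proved in §3.2.

Thus the solutions on the ends near $v_0$ are parametrised homeomorphically by a neighbourhood of $\tau_0$ in $\pi^{-1}(\mathcal S)$.

**Step 2: matching.** Let $Y_0$ be the compact part of $\hat Y$ bounded by $t=0$. Choose a tubular neighbourhood of $\hat Y$ that is given by $a\mapsto\Gamma(v_0+a)$ for $t\ge-1$.

The Cayley condition has codimension four in the space of 1-jets. So near the zero section it is a first-order equation $F(\lambda,a)=0$, with linearisation $D$. We may take this equation to be (2.2) on the ends, since defining functions with the same linearisation can be patched by a partition of unity.

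For $a\in C^{1,\alpha}(Y_0)$ define the $C^\ell$ map
$$\mathfrak F(\lambda,z,a,h,u)=\Big(F(\lambda,a),\ \ a|_{\partial Y_0}-(V(\tau)-v_0)|_{t=0},\ \ \pi(\tau)-z\Big),$$
with values in $C^{0,\alpha}(Y_0)\times C^{1,\alpha}(\partial Y_0)\times K$.

Solutions that agree at $t=0$ glue to a $C^{1,\alpha}$ solution, because (2.2) determines $\partial_tv$. By Step 1, $\mathcal M$ is locally homeomorphic to $\{\mathfrak F=0,\ z\in\mathcal S\}$.

**Step 3: the linearisation.** Let $\mathfrak L$ be the derivative of $\mathfrak F$ in $(a,h,u)$ at the base point, and let $\mathfrak L_0$ consist of its first two components. Take $D_\pm=D_{1\pm\delta}$. These operators correspond to the cylindrical weights $e^{\mp\delta t}$.

On the ends, $D=\partial_t+A-d_vN_{\lambda_0}(v_0)$. For the weight $e^{\delta t}$ it has the right inverse $(1-S\,d_vN_{\lambda_0})^{-1}S$. The map $(\dot h,\dot u)\mapsto dV$ is an isomorphism onto its kernel. Indeed, $Dw=0$ holds exactly when $w-S\,d_vN_{\lambda_0}w\in K\oplus H$. Gluing therefore identifies $\ker\mathfrak L_0$ with $\ker D_-$.

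To compare cokernels, take $e$ in the target of $D_-$, solve $Dw=e$ on the ends, and send $e$ to the class of $(e|_{Y_0},w|_{t=0})$ in $\operatorname{coker}\mathfrak L_0$. By gluing, this class vanishes exactly when $e\in\operatorname{im}D_-$.

Every class arises in this way. Using $\dot a$, represent it as $(e_0,0)$. Choose a compactly supported $C^{1,\alpha}$ section $w$ on the ends with $w=0$ and $\partial_tw=e_0$ at $t=0$, and extend $e_0$ by $Dw$.

Hence $\mathfrak L_0$ is Fredholm of index $\operatorname{ind}D_-=\operatorname{ind}D_++\dim K$. The third component lowers the index by $\dim K$. By Lemma 3, it cuts the kernel down to $\ker D_+$. So
$$\ker\mathfrak L\cong\ker D_+,\qquad\operatorname{coker}\mathfrak L\cong\operatorname{coker}D_+.$$
Lyapunov–Schmidt reduction of $\mathfrak F$, with parameters $(\lambda,z)$, gives $\kappa$.

By (3.5), $V$ converges exponentially exactly when $z(t)$ does. Finally, since $|\dot z|\le c|z|^2$, a nonconstant trajectory tending to $0$ satisfies
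$$|z(t)|\ge c'(1+t)^{-1}.\tag{4.1}$$
So exponential convergence to the original cones is equivalent to $z=0$. ∎

We record one consequence for later use. Let $\mathfrak L_B$ be the derivative of $\mathfrak F$ in $(b,a,h,u)$. By gluing and Lemma 3, its kernel is isomorphic to that of
$$(\dot b,w)\longmapsto D_+w+\partial_bF\,\dot b.\tag{4.2}$$
This operator is well defined because $\partial_bF=O(e^{-t})$. Both operators have index $\operatorname{ind}D_++\dim B$. Therefore $\mathfrak L_B$ is surjective if and only if (4.2) is.

## 5. Proof of Theorem B

### 5.1 Torsion-free deformations on $U$

By doubling a compact connected domain, embed a neighbourhood $W$ of $\overline U$ isometrically in a closed, connected, oriented Riemannian manifold $X'$. We arrange that $X'$ contains a nonempty open set $O$ disjoint from $\overline W$.

Let $\mathcal H^+$ be the space of harmonic self-dual 4-forms on $X'$. For a self-dual 4-form $s\perp\mathcal H^+$, the unique exact form with self-dual part $s$ is $2dd^*\Delta^{-1}s$. Let $Js$ be its anti-self-dual part. Then $J$ is a pseudodifferential operator of order zero, which we take to vanish on $\mathcal H^+$.

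By unique continuation, a nonzero element of $\mathcal H^+$ cannot vanish on an open set. So there is a projection $\Pi$ of the self-dual forms onto $(\mathcal H^+)^\perp$ whose kernel consists of smooth forms supported in $O$.

On $W$, the infinitesimal action $\Xi\mapsto\Xi\cdot\Phi$ identifies trace-free symmetric endomorphisms with anti-self-dual 4-forms. By the inverse function theorem, there is a smooth fibre-preserving map $\mathfrak q$, from small anti-self-dual forms to self-dual forms, such that $\mathfrak q(\eta)=O(|\eta|^2)$ and $\Phi+\eta+\mathfrak q(\eta)$ is a Spin(7)-structure.

Let $\mathcal V$ be the space of smooth self-dual forms supported in $O$ and orthogonal to $\mathcal H^+$. Let $\chi_W$ be a cutoff function supported in $W$ and equal to $1$ on $\overline U$. For small $b$ in any finite-dimensional subspace of $\mathcal V$, the implicit function theorem in $C^{1,\alpha}$ solves
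$$\eta_b=J\big(b+\Pi(\chi_W\mathfrak q(\eta_b))\big).$$
The form $\eta_b+b+\Pi(\chi_W\mathfrak q(\eta_b))$ is exact. Its closedness is an overdetermined elliptic system for the small anti-self-dual form $\eta_b$. So $\eta_b$ is smooth, and it depends smoothly on $b$.

On $U$ this exact form equals $\eta_b+\mathfrak q(\eta_b)$. Hence
$$\Phi_b=\Phi+\eta_b+\mathfrak q(\eta_b)$$
is torsion-free on $U$. Its derivative at $b=0$ is $J$.

### 5.2 These deformations span the cokernel

For a smooth anti-self-dual form $\eta$ on $X'$, let $\mathfrak s(\eta)$ be the variation of $F$ at $a=0$ caused by varying $\Phi$ in the direction $\eta$. This includes the normalisation by $\Psi_\lambda$, which depends only on the values $\eta(x_i)$. The normalised variation of $\Phi$ vanishes at the $x_i$. So $\mathfrak s(\eta)=O(e^{-t})$, and it lies in the target of $D_\mu$ for $\mu<2$.

Suppose $\eta=\Xi\cdot\Phi$ is supported away from the $x_i$. Varying $\Phi$ by $\eta$ then has the same effect as moving the tangent planes by $\Xi$. So, up to a nonzero constant,
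$$\mathfrak s(\eta)=\sum_{j=1}^4e_j\times(\Xi e_j)^\perp.\tag{5.1}$$

**Proposition 4.** *For every non-exceptional $\mu\in(1,2)$, the sections $\mathfrak s(Jb)$, $b\in\mathcal V$, span $\operatorname{coker}D_\mu$.*

*Proof.* Let $\Lambda$ be a functional on $\operatorname{coker}D_\mu$ annihilating these sections. On smooth compactly supported sections, $\Lambda$ is given by a distribution $\zeta$ with $D^*\zeta=0$. So $\zeta$ is smooth on $\hat Y$.

Smooth compactly supported sections span the cokernel. Indeed, far out on the ends $D_\mu$ is a small perturbation of the right-invertible operator $\partial_t+A$, so every class has a compactly supported representative. A properly supported parametrix then makes it smooth. It therefore suffices to prove that $\zeta=0$.

Define $T(\eta)=\Lambda(\mathfrak s(\eta))$. This is an anti-self-dual distribution on $X'$, supported in $Y$. By hypothesis $J^*T$ annihilates $\mathcal V$, so it agrees on $O$ with some $h\in\mathcal H^+$. Put $T'=h-J^*T$. This distribution is self-dual and vanishes on $O$.

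For every 3-form $\vartheta$ we have $(d\vartheta)_-=J(d\vartheta)_+$ and $\langle h,d\vartheta\rangle=0$. Hence
$$\langle T+T',d\vartheta\rangle=0.\tag{5.2}$$
Away from $Y$, the form $T'$ is thus self-dual and coclosed, hence harmonic. Since $X'\setminus Y$ is connected, unique continuation shows that $T'$ is supported in $Y$.

Near a point of $\hat Y$, choose coordinates $(x',x'')$ with $Y=\{x''=0\}$. There $T$ is integration of a smooth density over a submanifold of codimension four, so $T\in H^{-5/2}_{\rm loc}$. By pseudolocality, $T'\in H^{-5/2}_{\rm loc}$ there as well.

A distribution supported in $Y$ is locally a finite sum $\sum_I u_I(x')\otimes\partial^I\delta_0(x'')$. Its Fourier transform is polynomial in the four normal frequencies. If this polynomial has degree $d$, membership of $H^{-5/2}$ requires $2d-5<-4$, so $d=0$.

Consequently $\phi\,(T+T')=0$ near the point, for every smooth function $\phi$ vanishing on $Y$. Applying (5.2) to $\phi\vartheta$ gives $\langle T+T',d\phi\wedge\vartheta\rangle=0$. So $T+T'$ annihilates every 4-form supported near the point whose pullback to $Y$ is zero.

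Take $\eta=\Xi\cdot\Phi$ supported near the point, where along $Y$ the endomorphism $\Xi$ interchanges the tangent and normal bundles. By (2.1), $\eta$ pulls back to zero on $Y$. It also pairs to zero with the self-dual distribution $T'$. Hence $T(\eta)=0$.

By (5.1), such $\eta$ realise every section of $E$ supported near the point as $\mathfrak s(\eta)$. So $\zeta=0$. ∎

Choose a finite-dimensional subspace of $\mathcal V$ that spans the cokernels of both $D_+$ and $D_\mu$, and let $B$ be a small ball in it. Then (4.2) is surjective, and hence so is $\mathfrak L_B$. The implicit function theorem shows that $\mathfrak F^{-1}(0)\cong\kappa^{-1}(0)$ is a manifold submersing onto the parameters $(y,z)$, with fibres of dimension $\dim B+\operatorname{ind}D_+$. This proves part 1.

For part 2, fix $y=x$. By (2.2), $F$ is a smooth map on the weighted spaces of rate $\mu$, since $0<\mu-1<1$. Its derivative in $(b,a)$ is surjective. So its zero set is a smooth manifold of dimension $\dim B+\operatorname{ind}D_\mu$. Apply Sard's theorem to the projection to $B$. ∎

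## 6. Proof of Theorem C and Corollary D

**Part 1.** By Step 1 of §4, which is local, a singularity with tangent cone $C$ is exponentially close to $\psi(z(t))$ for some trajectory $z(t)\to0$. By Lemma 2, $f\le0$ near $0$. But $f(z(t))$ decreases to $0$, and does so strictly unless the trajectory is constant. So $z\equiv0$, and (3.5) shows that the singularity is CS with rate $1+\gamma$.

**Part 2.** By Lemma 2, there are points $z_n\to0$ with $f(z_n)>0$. Flow backwards from $z_n$. By (3.3), $f$ increases at a rate bounded below for as long as $|z|\le\varepsilon_1$. So the trajectory reaches the sphere $|z|=\varepsilon_1$. Let $z_n'$ be the first point where it does so, and let $t_n$ be the time taken. Since $0$ is stationary, $t_n\to\infty$.

By (3.4), the forward trajectory of $z'_n$ satisfies
$$|z_n'(t)-z_n|\le c(1+t)^{-\beta}\qquad(0\le t\le t_n).$$
A subsequence converges to a trajectory in $\mathcal S(C)$ with $|z(0)|=\varepsilon_1$ and $|z(t)|\le c(1+t)^{-\beta}$.

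Put $v(t)=\psi(z(t))$. This solves the flat Cayley equation and satisfies the upper bound. The lower bound follows from (4.1) and $Pv=z$.

For part 3 we use a wall-crossing criterion.

**Lemma 5.** *Suppose regular Cayley cones $C^{(n)}$ converge smoothly to $C$ and have exceptional rates $\mu_n>1$ with $\mu_n\to1$. Then $C$ is in case 2.*

*Proof.* Write the link of $C^{(n)}$ as $L_{\psi(z_n)}$, where $\xi(z_n)=0$ and $z_n\to0$. By (3.3), $f(z_n)=0$.

Put $a_n=\mu_n-1$. In graph coordinates over $C$, a homogeneous element of rate $\mu_n$ in the kernel of $D$ on $C^{(n)}$ becomes a solution $e^{-a_nt}w_n$ of the linearised flat equation at $\psi(z_n)$. For large $n$ it lies in $\mathcal C^1(e^{\delta|t|})$. By uniqueness for the linearised fixed-point equation of Lemma 1, it is the derivative of $Z_h$ at $h=z_n$ in the direction $Pw_n$. So $w_n=d\psi(Pw_n)$.

By (2.3),
$$\operatorname{Hess}f_{z_n}(Pw_n,Pw_n)=a_n\,g_{\psi(z_n)}(w_n,w_n)>0.$$
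Thus $f$ takes positive values arbitrarily near $z_n$, and hence arbitrarily near $0$. Apply Lemma 2. ∎

**Part 3.** The cone $C_s$ is the cone over the smooth conic $\Sigma_s$ parametrised by
$$w\longmapsto[1:w^2:\sqrt{2/s}\,w:0].$$
Let $\lambda_1(s)$ be the first nonzero Laplace eigenvalue of $\Sigma_s$, for the Fubini–Study metric induced from the unit sphere. It is continuous in $s$.

*The eigenvalue crosses $3$.* For $s=1$, the displayed vector has squared norm $(1+|w|^2)^2$. So the metric is twice that of a projective line, which is a round sphere of radius $\frac12$. Hence $\lambda_1(1)=4$.

For small $s$, put $a=\frac12\log(2/s)$ and consider the test function $a^{-1}\log|w|$, truncated to $[-1,1]$. It is odd under the isometry $w\mapsto1/w$, so it has mean zero. By conformal invariance its Dirichlet energy is $4\pi/a$. It equals $-1$ on the disc $|w|\le\sqrt{s/2}$, which converges to half of a projective line as $s\to0$. So its $L^2$ norm is bounded below, and $\lambda_1(s)\to0$.

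Let $s_*\in(0,1)$ be the largest $s\le 1$ with $\lambda_1(s)=3$. Then $\lambda_1(s)>3$ on $(s_*,1]$.

*The eigenvalue gives an exceptional rate.* Define $\mu=\mu(s)>0$ by $\mu(\mu+2)=\lambda_1(s)$. The Hopf map from the link to $\Sigma_s$ is a Riemannian submersion with geodesic fibres. So a first eigenfunction pulls back to an eigenfunction $u$ on the link with the same eigenvalue, and $r^\mu u$ is harmonic on $C_s$.

Let $e$ be a constant unit vector in the $z_4$-direction. It is a parallel normal field on $C_s$. Since $D$ is a Dirac operator, every function $\phi$ satisfies
$$D(\phi e)=\nabla\phi\times e,\qquad D^*D(\phi e)=(\Delta\phi)e.$$
By (1.1), $D^*=-\partial_r-(A+4)/r$. Taking $\phi=r^\mu u$ gives
$$(A+\mu+3)(A+1-\mu)(ue)=0.$$

The vectors $\nabla u\times e$ and $\partial_r\times e$ are orthogonal. So $(A+1)(ue)$ is pointwise orthogonal to $e$, and
$$\langle A(ue),ue\rangle_{L^2}=-\|ue\|_{L^2}^2.$$
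In particular, $ue$ does not lie in the $(-\mu-3)$-eigenspace of $A$. Hence $(A+\mu+3)(ue)$ is a nonzero eigenvector with eigenvalue $\mu-1$.

Thus $\mu(s)$ is an exceptional rate of $C_s$. It exceeds $1$ on $(s_*,1]$ and tends to $1$ as $s\downarrow s_*$. By Lemma 5, $C_{s_*}$ is in case 2. ∎

**Proof of Corollary D.** Take an abelian threefold and a sufficiently ample line bundle on it. By Bertini's theorem, a general section vanishing to second order at the origin defines a surface $Y$ whose only singularity is an ordinary double point there.

All nondegenerate complex quadratic forms on $\mathbb C^3$ are linearly equivalent. So we may choose the flat Kähler metric to make the tangent cone of $Y$ equal to $C_{s_*}$ in unitary coordinates. Multiply the threefold by an elliptic curve. Then $Y$ is a CS Cayley submanifold of a flat $T^8$, so $z_0=0$.

Apply Theorem B, with $U$ the complement of a small closed ball disjoint from $Y$. By the proof of Theorem C, $\mathcal S(C_{s_*})$ contains a nonconstant trajectory tending to $0$. By Theorem B(1), every point $z$ of this trajectory sufficiently near $0$ is realised by a pair $(b,Y')\in\mathcal M$, with $b\to0$ as $z\to0$. By Theorem A, $Y'$ has tangent cone $C_{s_*}$ and is not CS. ∎
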